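\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EHI}{\mathrm{EHI}}

\title{\textbf{The optimal constant in the elliptic Harnack inequality for jump processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an isotropic unimodal L\'evy process on $\R^d$ with a doubling jump kernel, we find the order of the best constant $H(r,R)$ in the Harnack inequality between concentric balls, for all radii $r<R$. We prove that $H(r,R)\asymp F(R-r)/F(R+r)$, where $F$ is an explicit function of the jump kernel, its tail, and its truncated second moment. The comparison depends only on the dimension and the doubling constant, and it holds whether or not the scale-invariant elliptic Harnack inequality (EHI) does. As consequences, we obtain the exact threshold for EHI on an arbitrary set of scales, and we show that for every such process the geometric mean of the Harnack constants over small scales is bounded.
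\end{abstract}

\tableofcontents

\section{Introduction}

The classical Harnack inequality comes with its best constant. If $u\ge0$ and $\Delta u=0$ on $B(0,R)\subseteq\R^d$, then
\begin{equation}\label{classical}
u(x)\le\left(\frac{R+r}{R-r}\right)^d u(y)\qquad\text{for }|x|,|y|\le r<R,
\end{equation}
and the Poisson kernel gives equality. Best constants are also known for the fractional Laplacian (see \cite{DGV}), whose Poisson kernel is explicit. For more general jump processes, work since Bass and Levin \cite{BL} has concentrated on a qualitative question: does the constant stay bounded as the scale varies with $r/R$ fixed? This property is the elliptic Harnack inequality (EHI).

Sufficient conditions for EHI were found by Kim and Mimica \cite{KM} for subordinate Brownian motions, by Grzywny \cite{G} and by Grzywny and Kwa\'snicki \cite{GK} for isotropic unimodal L\'evy processes, and by Chen, Kumagai, and Wang \cite{CKW} on metric measure spaces. Each of these works uses a scaling assumption, as do the sharp Green's function estimates of \cite{KM2}. Without one, EHI can fail, by \cite[Example 5.5]{GK} and the examples of Malmquist and Murugan \cite{MM}.

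The work closest to ours is that of Malmquist \cite{M}, who considers doubling jump kernels. He proves EHI when the truncated second moment is, at each scale, either large enough or small enough \cite[Theorem 1.4]{M}. He also shows that doubling alone does not imply EHI \cite[Example 1.15]{M}.

We answer the quantitative question for this whole class. The main points are the following.
\begin{itemize}
\item We give the analogue of \eqref{classical}, sharp up to a constant factor, for every $r<R$. No condition is placed on the truncated second moment, and $r/R$ may be arbitrarily close to $1$.
\item The second alternative in Malmquist's theorem bounds one explicit quantity by the logarithm of another. We replace the logarithm by a linear function, find the critical slope, and show that the resulting condition is necessary and sufficient on every set of scales.
\item Even when EHI fails, it holds at most small scales. We bound the density of the exceptional scales at the optimal rate.
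\end{itemize}

\subsection{Setting and main results}

Throughout, $X$ is a L\'evy process on $\R^d$, $d\ge1$, with characteristic exponent
\[
\sigma^2|\xi|^2+\int_{\R^d}(1-\cos(\xi\cdot x))\,j(|x|)\,dx .
\]
Here $\sigma\ge0$, and the \emph{jump kernel} $j:(0,\infty)\to[0,\infty)$ is non-increasing and not identically zero. We assume that $X_t$ has a density, that is, $\sigma>0$ or $\int j(|x|)\,dx=\infty$. The setting of \cite{M} is the case $\sigma=0$. We write $\tau_U$ for the exit time from $U$.

\begin{definition}
A Borel function $u:\R^d\to[0,\infty)$ is \emph{harmonic} on an open set $D$ if $u(x)=\E_x u(X_{\tau_U})$ whenever $U\Subset D$ is open and $x\in U$. For $0<r<R$, the \emph{Harnack constant} $H(r,R)\in[1,\infty]$ is the least $C$ such that $u(x)\le Cu(y)$ for all $|x|,|y|\le r$ and all such $u$ harmonic on $B(0,R)$. For $S\subseteq(0,\infty)$, the condition $\EHI(r\in S)$ means that $\sup_{r\in S}H(\kappa r,r)<\infty$ for some $\kappa\in(0,1)$.
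\end{definition}

Our only regularity assumption is that, for some $c_j>0$,
\begin{equation}\tag{$\mathrm J_R$}\label{J}
j(s+\min\{s,R\})\ge c_j\,j(s)\qquad\text{for all }s>0.
\end{equation}
The doubling condition $j(2s)\ge c_jj(s)$ of \cite{M} gives \eqref{J} for every $R$. For a fixed $R$, \eqref{J} also allows exponentially decaying tails. Define
\[
m_2(r):=2d\sigma^2+\int_{B(0,r)}|x|^2j(|x|)\,dx,\qquad \lambda(r):=\int_{B(0,r)^c}j(|x|)\,dx,
\]
\[
a(r):=r\sqrt{\frac{2d\,\lambda(r)}{m_2(r)}},\qquad b(r):=\log\frac{\lambda(r)}{r^dj(r)},\qquad
F(r):=r^{-d}\left(e^{-b(r)}+(1+a(r))^{\frac{d+1}2}e^{-a(r)}\right).
\]
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Unless we say otherwise, $C$ depends only on $d$ and $c_j$.

\begin{theorem}\label{main}
Suppose \eqref{J} holds. Then, for all $0<r<R$,
\[
H(r,R)\asymp\frac{F(R-r)}{F(R+r)},
\]
with constants depending only on $d$ and $c_j$. In particular, for a doubling jump kernel the comparison holds uniformly over all $0<r<R<\infty$.
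\end{theorem}

The two terms of $F(r)$ correspond to the two ways in which $X$ can travel a distance $r$ without being thrown much further. It can make one jump of size about $r$. Or it can combine many short jumps, and so behave like a Brownian motion killed at rate $\lambda(r)$.

\begin{corollary}\label{fixed}
Let $S\subseteq(0,\infty)$, and suppose that $(\mathrm J_r)$ holds for all $r\in S$ with the same $c_j$.
\begin{itemize}
\item[(a)] For $\kappa\in(0,1)$ and $r\in S$, with constants depending only on $d$, $c_j$, and $\kappa$,
\[
H(\kappa r,r)\asymp\min\left\{e^{2\kappa a(r)},\ 1+(1+a(r))^{\frac{d+1}2}e^{b(r)-(1-\kappa)a(r)}\right\}.
\]
\item[(b)] $\EHI(r\in S)$ holds if and only if there are $A<\infty$ and $\eps>0$ such that every $r\in S$ satisfies
\[
a(r)\le A\qquad\text{or}\qquad b(r)\le(1-\eps)a(r).
\]
\end{itemize}
\end{corollary}

The two alternatives of \cite[Theorem 1.4]{M} are $m_2\ge cr^2\lambda$ and $m_2\le C(r^{d+2}j)^\eps(r^2\lambda)^{1-\eps}$. In our notation they read
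\[
a(r)\le A\qquad\text{or}\qquad b(r)\le \tfrac2\eps\log a(r)+C'.
\]
They are imposed along a sequence of radii with bounded ratios. They pass to the radii in between, because a bounded change in $\log r$ causes a bounded change in $\log a(r)$ and $b(r)$ (Lemma \ref{kernel}). So that theorem is contained in Corollary \ref{fixed}(b).

The next result needs no condition on $a$ or $b$. On average over scales, the Harnack constant is always at most a fixed multiple of the classical one.

\begin{corollary}\label{mean}
Suppose $(\mathrm J_1)$ holds. Let $\kappa\in(0,1)$, $\vartheta:=\frac{1+\kappa}{1-\kappa}$, and $r_n:=\vartheta^{-n}$. There is a $C=C(d,c_j)$ such that
\[
\limsup_{N\to\infty}\Big(\prod_{n=1}^NH(\kappa r_n,r_n)\Big)^{1/N}\le C\vartheta^d .
\]
Hence, for $M>1$, the set $\{n:H(\kappa r_n,r_n)>M\}$ has upper density at most $\log(C\vartheta^d)/\log M$.
\end{corollary}

\begin{example}\label{geom}
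Suppose that $\sigma=0$, that $(\mathrm J_1)$ holds, and that $j(s)\asymp s^{-d}$ on $(0,1]$, as for geometric stable processes. Then $F(s)\asymp s^{-d}/\log(1/s)$ for $s\le\frac12$. So, with constants depending on $j$,
\[
H(r,R)\asymp\Big(\frac R{R-r}\Big)^d\,\frac{\log(1/R)}{\log(1/(R-r))}\qquad\text{for }0<r<R\le\tfrac14 .
\]
\end{example}

\subsection{Negative results}

Section \ref{negative} marks the limits of these results. The rate $1/\log M$ in Corollary \ref{mean} cannot be improved. For a suitable $S$, whether $\EHI(r\in S)$ holds can be changed by multiplying $j$ by a function arbitrarily close to $1$. Finally, Theorem \ref{main} is false without \eqref{J}: the values of $j$, $\lambda$, and $m_2$ near zero then no longer determine the order of the Harnack constant of small balls.

\section{Preliminary facts}

We assume \eqref{J} until the end of Section \ref{proofs}. Replacing $X$ by $X/s$ turns \eqref{J} into $(\mathrm J_{R/s})$ and preserves the form of every estimate below. We may therefore normalize one radius to be $1$ in each proof. Put
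\[
h(s):=\frac{m_2(s)}{s^2}+\lambda(s),\qquad V(s):=h(s)^{-1/2},\qquad\Psi(a):=(1+a)^{\frac{d+1}2}e^{-a},\qquad\beta:=\log_2(1/c_j),
\]
\[
F_t(s):=t^{-d}\left(e^{-b(t)}+(1+a(t))^{\frac{d+1}2}e^{-a(t)s/t}\right).
\]
Thus $F_t(t)=F(t)$. The function $V$ is increasing, and $V(ks)\le kV(s)$ for $k\ge1$.

\subsection{The jump kernel}

\begin{lemma}\label{kernel}
For $0<t\le s\le50R$,
\begin{gather}
j(t)\lesssim(s/t)^\beta j(s),\qquad s^dj(s)\lesssim\min\{\lambda(s),s^{-2}m_2(s)\},\label{k1}\\
s^{-2}(m_2(s)-m_2(t))\le\lambda(t)-\lambda(s)\lesssim s^dj(t),\label{k2}\\
\lambda(s/2)\asymp\lambda(s),\qquad m_2(s/2)\asymp m_2(s),\qquad j(s)/\lambda(s)\lesssim j(t)/\lambda(t).\label{k3}
\end{gather}
\end{lemma}

\begin{proof}
Iterating \eqref{J} gives the first bound in \eqref{k1}. For the second, integrate over $\{s<|x|<2s\}$ and over $\{s/2<|x|<s\}$. Monotonicity of $j$ gives \eqref{k2}. Its case $t=s/2$, together with \eqref{k1}, gives the first two parts of \eqref{k3}. Finally, $\lambda(t)/j(t)\lesssim s^d+\lambda(s)/j(s)\lesssim\lambda(s)/j(s)$.
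\end{proof}

\subsection{Green's function, Poisson kernel, and exit times}

For a ball $D$, let $\delta(x):=\operatorname{dist}(x,D^c)$. Let $G_D$ be the Green's function of $D$, extended by zero outside $D\times D$. It is symmetric, and finite off the diagonal \cite[Theorem 1.3]{GK}. The function $G_D(\cdot,z)$ is excessive for the killed process. Moreover, $G_D(x,z)=\E_xG_D(X_S,z)$ for every stopping time $S\le\tau_U$, if $U\subseteq D$ is open and $z\notin\overline U$. The Ikeda--Watanabe formula \cite{IW} states that, for $u\ge0$,
\begin{equation}\label{IW}
\E_x[u(X_{\tau_D});X_{\tau_D-}\in D]=\int_{D^c}K_D(x,w)u(w)\,dw,\qquad K_D(x,w):=\int_DG_D(x,z)j(|w-z|)\,dz .
\end{equation}
We also use the L\'evy system formula, of which \eqref{IW} is a special case.

In the rest of this section, constants depend only on $d$. We quote three estimates for isotropic L\'evy processes that are not compound Poisson. Let $U\ni x$ be bounded and open. Let $\Sigma$ be a slab of width $2s$ that contains $x$ at distance $v\le s$ from its boundary. Then
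\begin{equation}\label{quoted}
\E_x\tau_{B(x,s)}\asymp V(s)^2,\qquad \P_x(|X_{\tau_U}-x|\ge s)\lesssim h(s)\,\E_x\tau_U,\qquad\E_x\tau_\Sigma\lesssim V(v)V(s).
\end{equation}
The first is due to Pruitt \cite{P}, and the second is \cite[Lemma 2.1]{BGR}. The third is \cite[Lemma 2.3 and Proposition 2.4]{BGR}, applied to one coordinate of $X$.

\begin{lemma}\label{layer}
Let $D$ be a ball, $z\in D$, and $s>0$. Put $\omega:=V(\delta(z)\wedge s)V(s)$. Then
\[
\E_z\tau_{D\cap B(z,s)}\lesssim\omega,\qquad\int_{\{\delta\le s\}}G_D(z,w)\,dw\lesssim\omega,\qquad\int_DG_D(z,w)\lambda(2s+2\delta(w))\,dw\lesssim h(s)\omega .
\]
\end{lemma}

\begin{proof}
Let $U:=D\cap B(z,s)$. If $\delta(z)<s$, then $U$ lies in a slab of width $2s$ with one face tangent to $D$ at the boundary point nearest to $z$. So \eqref{quoted} gives the first bound in all cases. It also gives
\begin{equation}\label{escape}
\P_z(|X_{\tau_U}-z|\ge s)\lesssim h(s)\omega .
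\end{equation}

Let $I(z)$ be the integral in the second bound; it is bounded in $z$. If $\delta(z)\le s$, then by isotropy $X_{\tau_{B(z,2s)}}\notin D$ with probability at least $c=c(d)>0$. Hence $I(z)\le CV(s)^2+(1-c)\sup I$. By the strong Markov property, $\sup I$ equals the supremum over such $z$, so $\sup I\lesssim V(s)^2$. For general $z$, \eqref{escape} now gives $I(z)\le\E_z\tau_U+\P_z(X_{\tau_U}\in D)\sup I\lesssim\omega$.

From $w\in D$, any jump longer than $2s+2\delta(w)$ whose direction is within $\pi/3$ of the outward normal leaves $D$. So the third integral is at most a constant times the probability that $X$ leaves $D$ by a jump longer than $2s$. On that event $|X_{\tau_U}-z|\ge s$, and \eqref{escape} applies.
\end{proof}

Bogdan, Grzywny, and Ryznar proved the next estimate under an extra condition \cite[Theorem 4.1]{BGR}, and conjectured it in general. We need constants depending on $d$ alone, so we include a proof.

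\begin{lemma}\label{exit}
If $D$ is a ball of radius $\rho$, then $\E_z\tau_D\asymp V(\delta(z))V(\rho)$ for all $z\in D$.
\end{lemma}

\begin{proof}
The upper bound is Lemma \ref{layer} with $s=2\rho$. For the lower bound, write $\phi_\rho(|x|):=\E_x\tau_{B(0,\rho)}$. For $0<t\le\rho/4$, set
\[
\theta:=\sup_{\rho-t\le v<\rho}\phi_\rho(v),\qquad I:=\int_{B(0,\rho)}(\phi_\rho-\phi_{\rho-t})(|x|)\,dx .
\]
Translating the smaller ball inside the larger one shows that $\phi_\rho(v)\ge\phi_{\rho-t}((v-t)_+)$. Therefore
\[
I\gtrsim t^d\phi_{\rho-t}(0)+\int_0^{\rho-t}\phi_{\rho-t}(v)\big((v+t)^{d-1}-v^{d-1}\big)\,dv\gtrsim t\rho^{d-1}V(\rho)^2 .
\]
Here we used the first term if $d=1$, and the second if $d\ge2$.

On the other hand, $(\phi_\rho-\phi_{\rho-t})(|x|)\le\theta p(x)$, where $p(x):=\P_x(X_{\tau_{B(0,\rho-t)}}\in B(0,\rho))$. On the event in $p(x)$, the ball of radius $t$ about the exit point lies in $A:=B(0,\rho+t)\setminus B(0,\rho-2t)$. Hence $p(x)V(t)^2\lesssim\int_AG_{B(0,\rho+t)}(x,w)\,dw$. Integrating in $x$ and using the upper bound,
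\[
I\lesssim\frac{\theta}{V(t)^2}\int_A\phi_{\rho+t}(|w|)\,dw\lesssim\theta\,t\rho^{d-1}\frac{V(\rho)}{V(t)} .
\]
Comparing the two bounds on $I$ gives $\theta\gtrsim V(t)V(\rho)$.

Now let $t:=\delta(z)\le\rho/8$, and apply this with $\rho/2$ in place of $\rho$. We get $t'\in(0,t]$ with $\phi_{\rho/2}(\rho/2-t')\gtrsim V(t)V(\rho)$. Some ball of radius $\rho/2$ inside $D$ contains $z$ at distance $t'$ from its boundary, so the lower bound holds at $z$. If $\delta(z)>\rho/8$, use \eqref{quoted}.
\end{proof}

\section{Meyer decompositions and processes with bounded jumps}

We use the small/large Meyer decomposition, as in \cite{M}. Let $X^{(\rho)}$ be $X$ with its jumps longer than $\rho$ deleted. The two processes agree before the time $T^{(\rho)}$ of the first such jump. This time is exponential with rate $\lambda(\rho)$ and independent of $X^{(\rho)}$. For $\mu>0$ and $v\ge0$, put
\[
\Lambda_\rho(\mu):=\sigma^2\mu^2+\int_{B(0,\rho)}(\cosh(\mu x_1)-1)j(|x|)\,dx,\qquad f(v):=\int_{S^{d-1}}e^{v\theta_1}\,d\theta,
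\]
where $d\theta$ is the uniform probability measure. The function $f$ is increasing, $f(v)\le e^v$, and $f(v)\asymp(1+v)^{-(d-1)/2}e^v$.

Part (a) below is Wald's exponential martingale argument. Part (b) is a uniform version of the familiar Ornstein--Zernike decay.

\begin{lemma}\label{wald}
Let $Y:=X^{(\rho)}$ and $q:=\Lambda_\rho(\mu)$, and let $\tau^Y$ denote exit times of $Y$.
\begin{itemize}
\item[(a)] For $s>0$, we have $1/f(\mu(s+\rho))\le\E_0\exp(-q\tau^Y_{B(0,s)})\le1/f(\mu s)$.
\item[(b)] If $\rho=1/\mu$, the $q$-resolvent density $g$ of $Y$ satisfies, with constants depending only on $d$,
\[
g(x)\asymp q^{-1}\mu^{\frac{d+1}2}|x|^{-\frac{d-1}2}e^{-\mu|x|}\qquad\text{for }|x|\ge2/\mu .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For each unit vector $\theta$, the process $e^{\mu\theta\cdot Y_t-qt}$ is a martingale. Hence so is $e^{-qt}f(\mu|Y_t|)$. At the exit time, $s\le|Y|\le s+\rho$, so optional stopping gives (a).

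For (b), let $\zeta$ be an independent exponential time of rate $q$, and let $N(s):=\P_0(|Y_\zeta|\ge s)=q\int_{|x|\ge s}g$. By symmetry and the strong Markov property, $N(s)$ lies between $\frac12\P_0(\tau^Y_{B(0,s)}<\zeta)$ and $\P_0(\tau^Y_{B(0,s)}<\zeta)$. So $N(s)\asymp1/f(\mu s)$ by (a). In particular, $N(s+k/\mu)\le N(s)/2$ for some $k=k(d)$. The density $g$ is radial and non-increasing \cite{W}. Thus, for $s=|x|\ge2/\mu$,
\[
\frac{N(s)/2}{|B(0,s+k/\mu)\setminus B(0,s)|}\le qg(x)\le\frac{N(s-1/\mu)}{|B(0,s)\setminus B(0,s-1/\mu)|}.
\]
Both sides are comparable to $\mu s^{1-d}/f(\mu s)$.
\end{proof}

\begin{lemma}\label{choice}
Suppose $1\le2R$. There is a $\mu\ge16$ such that
\begin{align}
\P_0(\tau_{B(0,s)}<T^{(1/8)})&\lesssim\mu^{\frac{d-1}2}e^{-\mu s}&&\text{for }0<s\le1,\label{c1}\\
\mu^\beta e^{\mu/8}j(1)+h(1/\mu)&\lesssim h(1),\label{c2}\\
\mu^{\frac{d+1}2}e^{-\mu s}&\lesssim F_1(s)&&\text{for }\tfrac12\le s\le1.\label{c3}
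\end{align}
\end{lemma}

\begin{proof}
Write $a=a(1)$ and $b=b(1)$. Take $\mu:=\max\{\mu_0,\min\{a-1,4b\}\}$, where $\mu_0=\mu_0(d,c_j)\ge16$ is large. If $\mu=\mu_0$, then $a$ or $b$ is bounded above, so $F_1(s)\gtrsim1$ and all three claims are immediate.

Suppose $\mu>\mu_0$. Then
\[
m_2(1)\le2d\lambda(1)/(\mu+1)^2\qquad\text{and}\qquad j(1)\le e^{-\mu/4}\lambda(1).
\]
Since $h(1/\mu)\le\mu^2m_2(1)+\lambda(1)+C\mu^\beta j(1)$, these imply \eqref{c2}. The bound \eqref{c3} is clear if $\mu=a-1$. If $\mu=4b$, its left side is at most $Ce^{-\mu/4}=Ce^{-b}$.

For \eqref{c1}, use $\cosh v-1\le v^2/2+v^4e^{|v|}$, and split the integral of the last term at $|x|=\mu^{-2}$. By \eqref{k1},
\[
\Lambda_{1/8}(\mu)\le\frac{\mu^2m_2(1)}{2d}+3m_2(1)+C\mu^{4+2\beta}e^{\mu/8}j(1)
\le\lambda(1)\Big(\frac{\mu^2+6d}{(\mu+1)^2}+C\mu^{4+2\beta}e^{-\mu/8}\Big).
\]
If $\mu_0$ is large, this is at most $\lambda(1)\le\lambda(1/8)$. Lemma \ref{wald}(a) then gives \eqref{c1}.
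\end{proof}

\section{Estimates of the Green's function}

The Harnack constant turns out to be a ratio of two values of a Green's function. So we need upper and lower bounds with the same exponent and the same polynomial prefactor.

\subsection{Upper bound}

Varying the radius of a ball to smooth its exit distribution is a known device; see \cite{GK} and the references there. We select a good radius with the Hardy--Littlewood maximal inequality.

\begin{prop}\label{upper}
Let $t\le2R$, and let $D$ be a ball of radius at most $2R$. If $x,z\in D$, $\delta(x)\le t$, and $|x-z|\ge t/2$, then
\[
G_D(x,z)\lesssim V(\delta(x))\,V(\delta(z)\wedge t)\,F_t(|x-z|\wedge t).
\]
\end{prop}

\begin{proof}
Normalize $t=1$, and take $\mu$ from Lemma \ref{choice}. Put $u:=G_D(\cdot,z)$, $s:=|x-z|\wedge1$, $T:=T^{(1/8)}$, and $\omega:=V(\delta(z)\wedge1)V(1)$. For $w\in D$ we have $\delta(w)\le1+|w-x|$, so \eqref{k3} gives $j(1+|w-x|)\lesssim e^{-b(1)}\lambda(2+2\delta(w))$. Lemma \ref{layer} therefore yields
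\begin{equation}\label{ints}
\int_{B(x,2)}u\lesssim\omega,\qquad\int u(w)j(1+|w-x|)\,dw\lesssim e^{-b(1)}h(1)\omega .
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{interior}
u(x')\lesssim e^{\mu|x'-x|}F_1(s)\,\omega\qquad\text{for }x'\in B(x,1/8).
\end{equation}
Let $s':=s-|x'-x|\ge3/8$, $\rho\in(s'-1/\mu,s')$, and $\tau:=\tau_{B(x',\rho)}$. Since $|z-x'|>\rho$ and $u$ vanishes outside $D$,
\[
u(x')=\E_{x'}u(X_{T\wedge\tau\wedge\tau_D})\le\E_{x'}[u(X_T);T\le\tau]+\int u\,d\nu_\rho,\qquad\nu_\rho:=\P_{x'}(X_\tau\in\cdot\,,\ \tau<T).
\]
By the L\'evy system formula, \eqref{k1}, and \eqref{ints}, the first term is at most
\[
C\,\E_{x'}[\tau]\int u(w)j(1+|w-x|)\,dw\lesssim e^{-b(1)}\omega .
\]

The measure $\nu_\rho$ is isotropic about $x'$ and is carried by $B(x,2)\setminus B(x',\rho)$. By \eqref{c1}, its mass $|\nu_\rho|$ is at most $C\mu^{(d-1)/2}e^{-\mu s'}$. On $\{|w-x'|>\rho\}$ it has the density
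\[
w\mapsto\E_{x'}\int_0^{\tau\wedge T}j(|w-X_v|)\one\{|w-X_v|\le1/8\}\,dv,
\]
which is non-increasing in $|w-x'|$. Let $\bar u(v)$ be the mean of $u\one_{B(x,2)}$ over the sphere about $x'$ that encloses volume $v$. Let $\mathcal M\bar u$ be its uncentered maximal function. A non-increasing density on $(v,\infty)$ is a mixture of uniform densities on intervals $(v,v')$. Hence
\[
\int u\,d\nu_\rho\le|\nu_\rho|\max\{\bar u(v),\mathcal M\bar u(v)\},\qquad v=|B(0,\rho)| .
\]
As $\rho$ varies, $v$ runs over an interval of length comparable to $1/\mu$. Also $\int\bar u\lesssim\omega$ by \eqref{ints}. By the weak $(1,1)$ inequality, we can choose $\rho$ so that the maximum is at most $C\mu\omega$. Thus $u(x')\lesssim(e^{-b(1)}+\mu^{(d+1)/2}e^{-\mu s'})\omega$, and \eqref{c3} gives \eqref{interior}.

\emph{Step 2.} Let $U:=D\cap B(x,1/\mu)$, so that $u(x)=\E_xu(X_{\tau_U})$. By \eqref{quoted}, $\P_x(X_{\tau_U}\in D)\lesssim h(1/\mu)\E_x\tau_U$. On $D\setminus B(x,2/\mu)$, the density of $X_{\tau_U}$ is at most $Cj(|w-x|)\E_x\tau_U$. Split according to whether $|X_{\tau_U}-x|$ lies in $[0,2/\mu)$, $[2/\mu,1/8)$, or $[1/8,\infty)$. Use \eqref{interior} on the first two parts and \eqref{ints} on the third. This gives
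\[
u(x)\lesssim\E_x[\tau_U]\Big(h(1/\mu)+\mu^\beta e^{\mu/8}j(1)+h(1)\Big)F_1(s)\,\omega .
\]
The result follows from \eqref{c2} and the bound $\E_x\tau_U\lesssim V(\delta(x))V(1)$ of Lemma \ref{layer}.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{lower}
Let $s\le2R$, and let $D$ be a ball of radius $\varrho\in[s/2,s]$. If $y,z\in D$ and $|y-z|\le s$, then
\[
G_D(y,z)\gtrsim V(\delta(y))\,V(\delta(z))\,F(s).
\]
\end{prop}

\begin{proof}
Normalize $s=1$ and $D=B(0,\varrho)$, and write $a=a(1)$. If $a\ge1$ then $\lambda(1)\asymp h(1)$, and if $a<1$ then $e^{-b(1)}\lesssim1\asymp\Psi(a)$. So $F(1)\lesssim j(1)/h(1)+\Psi(a)$, and we may treat these two terms separately.

\emph{Step 1: one jump.} We adapt the small/flat argument of \cite[Lemma 5.4]{M}. Split off from $X$ the compound Poisson process with kernel $j(2)\one_{(0,2]}$, and let $T$ be its first jump time. Since $D$ has diameter at most $2$, the L\'evy system formula gives
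\[
\E_y[\varphi(X_T);T<\tau_D]=j(2)\,\E_y[T\wedge\tau_D]\int_D\varphi\qquad\text{for }\varphi\ge0 .
\]
Taking $\varphi(w)=\E_w\tau_D\lesssim1/h(1)$ shows that $\E_y\tau_D\lesssim\E_y[T\wedge\tau_D]$. Now take the excessive function $\varphi=G_D(\cdot,z)$. By Lemma \ref{exit},
\begin{equation}\label{onejump}
G_D(y,z)\gtrsim j(1)\,\E_y[\tau_D]\,\E_z[\tau_D]\gtrsim V(\delta(y))V(\delta(z))\,j(1)/h(1).
\end{equation}

\emph{Step 2: reduction to a nearly Brownian case.} Let $\mu:=a+100L$. The integer $L\ge1$ and a number $\eps\in(0,1)$ will be chosen below, depending only on $d$. We may assume that
\begin{equation}\label{gap}
\lambda(\eps/\mu)-\lambda(1)\le\frac{m_2(1)}{2d\mu^2}.
\end{equation}
Indeed, otherwise Lemma \ref{kernel} gives $j(1)\gtrsim\mu^{-\beta-2}m_2(1)\gtrsim\mu^{-\beta-4}h(1)\gtrsim\Psi(a)h(1)$, and \eqref{onejump} finishes the proof.

By \eqref{gap} and \eqref{k2}, $m_2(\eps/\mu)\ge(1-\mu^{-2})m_2(1)$. Put $q:=\Lambda_{1/\mu}(\mu)$. Since $v^2/2\le\cosh v-1\le v^2$ for $|v|\le1$,
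\begin{equation}\label{q}
\lambda(1/\mu)\le\frac{(a^2+1)m_2(1)}{2d}\le\frac{\mu^2m_2(1/\mu)}{2d}\le q\le\mu^2m_2(1)\lesssim h(1).
\end{equation}
We also have $h(1/\mu)\le2\mu^2m_2(1)$ and $h(\eps/\mu)\ge\mu^2m_2(1)/(2\eps^2)$. Hence
\begin{equation}\label{Veps}
V(\eps/\mu)\le2\eps V(1/\mu).
\end{equation}
Let $Y:=X^{(1/\mu)}$. Let $g$ be its $q$-resolvent density, and let $g_D$ be that of $Y$ killed on leaving $D$. Since $q\ge\lambda(1/\mu)$, we have $G_D(\cdot,z)\ge g_D(\cdot,z)$ almost everywhere, and then everywhere by excessiveness.

\emph{Step 3: points away from the boundary.} We show that, for all $y,z\in D$ with $\delta(y),\delta(z)\ge L/\mu$,
\begin{equation}\label{deep}
g_D(y,z)\gtrsim q^{-1}\mu^{\frac{d+1}2}e^{-\mu\max\{|y-z|,1\}} .
\end{equation}
Suppose first that $|y-z|\ge1/16$. Cover $D^c$ by the closed set $A_z:=\{w\notin D:|w-z|\le|w-y|\}$ and the analogous set $A_y$. Write $T_A$ for the hitting time of $A$ by $Y$. Hunt's formula gives $g(y-z)-g_D(y,z)=\E_z[e^{-q\tau^Y_D}g(Y_{\tau^Y_D}-y)]$. Since $\tau^Y_D=T_{A_z}\wedge T_{A_y}$, Hunt's switching identity for $A_y$ yields
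\begin{equation}\label{hunt}
g(y-z)-g_D(y,z)\le\E_z\big[e^{-qT_{A_z}}g(Y_{T_{A_z}}-y)\big]+\E_y\big[e^{-qT_{A_y}}g(Y_{T_{A_y}}-z)\big].
\end{equation}
Let $w\in A_z$, and let $p$ be the point of the segment $[y,z]$ nearest to $w$. Then $|p-y|\ge|y-z|/2\ge1/32$, and so
\[
|w-p|\ge\varrho-|p|\ge\tfrac12(\varrho^2-|p|^2)\ge\tfrac12|p-y|\,|p-z|\ge|p-z|/64 .
\]
Moreover, $|w-y|\ge|p-y|$ and $|w-z|^2\ge|w-p|^2+|p-z|^2$. Thus, for an absolute constant $c_0>0$,
\[
|y-z|=|p-y|+|p-z|\le|w-y|+(1-c_0)|w-z| .
\]
By Lemma \ref{wald}(b), $g(w-y)\le C(d)\,g(y-z)e^{(1-c_0)\mu|w-z|}$. Decompose the first expectation in \eqref{hunt} according to the integer part $k\ge L$ of $\mu|Y_{T_{A_z}}-z|$. On the $k$th part, $T_{A_z}\ge\tau^Y_{B(z,k/\mu)}$. By Lemma \ref{wald}(a), that expectation is at most
\[
C(d)\,g(y-z)\sum_{k\ge L}\frac{e^{(1-c_0)(k+1)}}{f(k)} .
\]
The series converges, so this is at most $g(y-z)/4$ for a suitable $L=L(d)$. The second expectation is handled in the same way. Therefore $g_D(y,z)\ge g(y-z)/2$, which implies \eqref{deep}.

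Now suppose that $|y-z|<1/16$. Choose $p$ with $|p-y|=1/4$ and $\delta(p)\ge1/4$, and let $W:=\overline{B(p,1/8)}$. Each $w\in W$ satisfies $\delta(w)\ge L/\mu$, $\frac18\le|w-y|\le\frac38$, and $\frac1{16}\le|w-z|\le\frac7{16}$. So $g_D\ge g/2$ at the pairs $(y,w)$ and $(w,z)$. By the strong Markov property at $T_W$,
\[
g_D(y,z)\ge\E_y[e^{-qT_W};T_W<\tau_D^Y]\inf_Wg_D(\cdot,z)\ge q\int_Wg_D(y,w)\,dw\cdot\inf_Wg_D(\cdot,z)\gtrsim q^{-1}\mu^{\frac{d+1}2}e^{-13\mu/16}.
\]
This completes the proof of \eqref{deep}.

\emph{Step 4: leaving the boundary.} We claim that from any $y\in D$, with probability at least $cV(\delta(y))/V(1)$, the process $X$ enters $\{\delta\ge L/\mu\}\cap\overline{B(y,C/\mu)}$ before time $\tau_D$.

If $\delta(y)<\eps/\mu$, let $D'\subseteq D$ be the ball of radius $1/\mu$ that touches $\partial D$ at the point nearest to $y$. Let $p_y$ be the probability that $X$ reaches distance at least $\eps/\mu$ from $\partial D'$ before leaving $D'$. Until then it stays in the boundary layer of $D'$ of width $\eps/\mu$. So Lemmas \ref{exit} and \ref{layer} give
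\[
cV(\delta(y))V(1/\mu)\le\E_y\tau_{D'}\le CV(\delta(y))V(\eps/\mu)+Cp_yV(1/\mu)^2,
\]
with $c$ and $C$ depending only on $d$. By \eqref{Veps}, a suitable $\eps=\eps(d)$ yields $p_y\gtrsim V(\delta(y))/V(1/\mu)\ge V(\delta(y))/V(1)$.

Next, start from any $w$ with $\eps/\mu\le\delta(w)<L/\mu$. By Lemma \ref{wald}(a) and \eqref{q}, $X$ leaves $B(w,\eps/\mu)$ before $T^{(1/\mu)}$ with probability at least $e^{-2}$. Given this, the displacement has length $l\in[\eps/\mu,2/\mu]$. By isotropy, it points within $\pi/3$ of $-w$ with conditional probability $c(d)>0$. Since $l\le|w|/2$, such a displacement increases $\delta$ by at least $l/4$. Repeating this at most $\lceil4L/\eps\rceil$ times proves the claim.

Finally, $G_D$ is excessive in each variable. Apply the claim to $y$ and then to $z$. Then use \eqref{deep} at the two new points, which are at most $1+2C/\mu$ apart. With \eqref{q}, we obtain
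\[
G_D(y,z)\gtrsim\frac{V(\delta(y))V(\delta(z))}{V(1)^2}\,q^{-1}\mu^{\frac{d+1}2}e^{-\mu}\gtrsim V(\delta(y))V(\delta(z))\Psi(a).\qedhere
\]
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

We need two properties of $F$. Let $e_1$ be the first coordinate vector.

\begin{lemma}\label{monotone}
If $0<t\le s\le2R$, then $F(s)\lesssim F(t)$.
\end{lemma}

\begin{proof}
Take $D=B(0,(s+t)/2)$ and $y=-z=se_1/2$. Propositions \ref{lower} and \ref{upper} give $V(t/2)^2F(s)\lesssim G_D(y,z)\lesssim V(t/2)^2F(t)$.
\end{proof}

\begin{lemma}\label{tail}
If $0<4\rho\le s\le2R$, then
\[
\frac{j(\rho)}{F(\rho)}\lesssim I:=\rho^dj(\rho)+\lambda(\rho)-\lambda(s)+\frac{j(s)}{F(s)} .
\]
\end{lemma}

\begin{proof}
Normalize $s=1$, and write $a=a(1)$. The left side is at most $\lambda(\rho)\le I+\lambda(1)$, and also at most $\rho^dj(\rho)e^{a(\rho)}$. So it suffices to bound either $\lambda(1)$ or $\rho^dj(\rho)e^{a(\rho)}$ by $CI$. If $\lambda(\rho)\ge2\lambda(1)$ or $e^{-b(1)}\ge\Psi(a)$, then $\lambda(1)\le2I$. We may thus assume that $\lambda(\rho)<2\lambda(1)$ and $j(1)/\Psi(a)\le2I$.

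Suppose $m_2(\rho)\ge m_2(1)/2$. Then $a(\rho)\le2\rho a$. If $\rho a\le1$, we get $\rho^dj(\rho)e^{a(\rho)}\le e^2I$. If $\rho a>1$, then \eqref{k1} gives $\rho^dj(\rho)e^{a(\rho)}\lesssim a^\beta e^{a/2}j(1)\lesssim j(1)/\Psi(a)\lesssim I$.

Suppose instead that $m_2(\rho)<m_2(1)/2$. Splitting the integral $m_2(1)-m_2(\rho)$ at $|x|=1/(1+a)$ gives
\[
m_2(1)\lesssim(1+a)^{-2}(\lambda(\rho)-\lambda(1))+(1+a)^\beta j(1).
\]
Hence $\lambda(1)=a^2m_2(1)/(2d)\lesssim\lambda(\rho)-\lambda(1)+j(1)/\Psi(a)\lesssim I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t:=R-r$, $s:=R+r$, and $Q:=F(t)/F(s)$. By Lemma \ref{monotone}, $Q\gtrsim1$.

\emph{Lower bound.} Let $D:=B(0,R+t)$ and $z:=Re_1$. The function $u:=G_D(\cdot,z)$, redefined as $0$ at $z$, is harmonic on $B(0,R)$. Proposition \ref{lower}, applied at scale $t$ to the ball $B((R-t/2)e_1,t)\subseteq D$, gives $u(re_1)\gtrsim V(t)^2F(t)$. Proposition \ref{upper} at scale $s$ gives $u(-re_1)=G_D(z,-re_1)\lesssim V(t)^2F(s)$. So $H(r,R)\gtrsim Q$.

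\emph{Upper bound: reduction.} Let $u$ be harmonic on $B(0,R)$, and let $x\ne y$ lie in $\overline{B(0,r)}$. Shrink this closed ball homothetically towards $y$ until $x$ lies on its boundary. We get a ball $\overline{B(p,r')}\subseteq\overline{B(0,r)}$ containing $y$. For $t'<t$ we have $B(p,r'+t')\Subset B(0,R)$, and $F(2r'+t')\gtrsim F(s)$ by Lemma \ref{monotone}. Also $\limsup_{t'\uparrow t}F(t')\lesssim F(t)$, by \eqref{k1} and the continuity of $a$ and $\lambda$.

It therefore suffices to prove $u(x)\lesssim Qu(y)$ when $|x|=r$, $|y|\le r$, and $u=\E_{\cdot}\,u(X_{\tau_D})$ on $D$, where now $D:=B(0,R)$.

\emph{Comparison of Green's functions.} By Proposition \ref{lower},
\begin{equation}\label{Gy}
G_D(y,z)\gtrsim V(t)V(\delta(z))F(s)\qquad\text{for all }z\in D .
\end{equation}
Write $a=a(t)$ and $\ell:=t/(2+a)$. We have $F_t(v)\le eF(t)$ for $v\ge t-\ell$, and $F_t(v)\lesssim F(t)+t^{-d}(2+a)^{-\beta}$ for $v\ge t/2$. So Proposition \ref{upper} and \eqref{Gy} give
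\begin{equation}\label{Gx}
G_D(x,z)\lesssim Q\,G_D(y,z)+V(t)^2t^{-d}(2+a)^{-\beta}\one\{|z-x|<t-\ell\}\qquad\text{if }|z-x|\ge t/2 .
\end{equation}

\emph{Comparison of Poisson kernels.} Fix $w\notin D$, and put $\rho:=|w-x|\ge t$. By \eqref{J}, $j(|w-z|)\lesssim j(\rho)$ on $B(x,t/2)$. On $B(x,t-\ell)$ we have $j(|w-z|)\lesssim(2+a)^\beta j(\rho)$. This follows from \eqref{J} if $\rho\ge2t$, and otherwise from \eqref{k1} and $|w-z|\ge\ell$. By Lemma \ref{layer}, $\int_{B(x,t/2)}G_D(x,z)\,dz\lesssim V(t)^2$. Together with \eqref{Gx}, these bounds yield
\begin{equation}\label{Kx}
K_D(x,w)\lesssim Q\,K_D(y,w)+V(t)^2j(\rho).
\end{equation}

We show that the last term is also at most $CQK_D(y,w)$. First,
\[
K_D(y,w)\ge j(\rho+2R)\,\E_y\tau_D\gtrsim V(t)^2j(\rho+2R).
\]
If $\rho\ge R/4$, this suffices, because $j(\rho+2R)\gtrsim j(\rho)$ by \eqref{J}. Suppose $\rho<R/4$. Then $j(\rho+2R)\gtrsim j(s)$ and $s\le3r$. The ball $B(0,r)$ contains an open cone with vertex $x$, half-angle $\pi/3$, and radius $r$. So
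\[
\int_{B(0,r)}j(|w-z|)\,dz\gtrsim\int_{B(0,r)}j(\rho+|v|)\,dv\gtrsim\int_{B(0,s)}j(\rho+|v|)\,dv\gtrsim\rho^dj(\rho)+\lambda(\rho)-\lambda(s).
\]
By \eqref{Gy}, $G_D(y,\cdot)\gtrsim V(t)^2F(s)$ on $B(0,r)$. Add the two lower bounds on $K_D(y,w)$, and apply Lemmas \ref{tail} and \ref{monotone}:
\[
K_D(y,w)\gtrsim V(t)^2F(s)\Big(\rho^dj(\rho)+\lambda(\rho)-\lambda(s)+\frac{j(s)}{F(s)}\Big)\gtrsim V(t)^2F(s)\frac{j(\rho)}{F(\rho)}\gtrsim\frac{V(t)^2j(\rho)}Q .
\]
Thus $K_D(x,w)\lesssim QK_D(y,w)$ for all $w\notin D$. By \eqref{IW}, this compares the contributions of the event $\{X_{\tau_D-}\in D\}$ to $u(x)$ and $u(y)$.

\emph{The remaining contribution.} Let $Z:=u(X_{\tau_D})\one\{X_{\tau_D-}\in\partial D\}$. Let $O$ be the time spent in $A:=\{z\in D:\delta(z)<\ell\}$ before $\tau_D$. Then $O>0$ whenever $Z>0$. For $n\ge1$,
\[
1-e^{-nO}=n\int_0^{\tau_D}\one_A(X_v)\exp\Big(-n\int_v^{\tau_D}\one_A(X_{v'})\,dv'\Big)\,dv .
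\]
By the Markov property,
\[
\E_x[(1-e^{-nO})Z]=\int_AG_D(x,z)\,n\E_z[e^{-nO}Z]\,dz,
\]
and the same holds with $y$ in place of $x$. Points of $A$ satisfy $|z-x|>t-\ell\ge t/2$, so \eqref{Gx} gives $G_D(x,\cdot)\lesssim QG_D(y,\cdot)$ on $A$. Letting $n\to\infty$, we get $\E_xZ\lesssim Q\,\E_yZ$. Hence $u(x)\lesssim Qu(y)$.
\end{proof}

\subsection{Proof of Corollaries \ref{fixed} and \ref{mean}}

\begin{proof}[Proof of Corollary \ref{fixed}]
In this proof constants may also depend on $\kappa$. Normalize $r=1$, write $a=a(1)$ and $b=b(1)$, and let $\theta=1\pm\kappa$. We first show that $F(\theta)\asymp F_1(\theta)$. By Lemma \ref{kernel}, each of $j$, $\lambda$, $m_2$, and $a(\cdot)$ has comparable values at $\theta$ and $1$. The same lemma gives
\[
|\lambda(\theta)-\lambda(1)|+|m_2(\theta)-m_2(1)|\lesssim j(1)=e^{-b}\lambda(1)=e^{-b}a^2m_2(1)/(2d).
\]
It follows that $|a(\theta)-\theta a|\lesssim(1+a)^3e^{-b}$. This proves the claim if $(1+a)^3e^{-b}\le1$. Otherwise both $F(\theta)$ and $F_1(\theta)$ are comparable to $e^{-b}$.

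Put $P:=(1+a)^{(d+1)/2}e^{b-(1-\kappa)a}$. Theorem \ref{main} now gives
\[
H(\kappa,1)\asymp\frac{F_1(1-\kappa)}{F_1(1+\kappa)}=\frac{1+P}{1+Pe^{-2\kappa a}}\asymp\min\{e^{2\kappa a},1+P\},
\]
which is (a).

If the condition in (b) holds, then (a) is bounded on $S$ for any $\kappa<\eps$. Conversely, suppose (a) is bounded on $S$ for some $\kappa$. Then every $r\in S$ with $a(r)$ large enough satisfies $b(r)\le(1-\kappa)a(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mean}]
Since $(1-\kappa)r_n=(1+\kappa)r_{n+1}$, the bounds from Theorem \ref{main} telescope:
\[
\prod_{n=1}^NH(\kappa r_n,r_n)\le C^N\frac{F((1-\kappa)r_N)}{F((1+\kappa)r_1)} .
\]
By \eqref{k1}, $F(s)\lesssim s^{-d}$ for $s\le1$, and the first assertion follows. The second is Markov's inequality for the non-negative numbers $\log H(\kappa r_n,r_n)$.
\end{proof}

\section{Negative results and counterexamples}\label{negative}

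\subsection{Sharpness of the corollaries}

We use lacunary kernels of the kind found in \cite{MM} and \cite[Example 1.15]{M}. Let $s_1>s_2>\cdots>0$ satisfy $N_n:=s_n/s_{n+1}\ge2$. Take $\sigma=0$ and
\[
j:=\sum_{n\ge1}j_n,\qquad j_n(r):=s_n^{-d-1}\min\{1,(r/s_n)^{-d-4}\}.
\]
The kernel $j_n$ has total mass comparable to $1/s_n$ and second moment comparable to $s_n$. So $j$ is a continuous jump kernel of infinite mass, and $j(2r)\ge2^{-d-4}j(r)$.

Suppose $N_n$ is large, and let $r=\theta\sqrt{s_ns_{n+1}}$ with $1\le\theta\le\log^2N_n$. Summing geometric series gives
\[
\lambda(r)\asymp s_n^{-1},\qquad m_2(r)\asymp s_{n+1},\qquad r^dj(r)\asymp s_n^{-1}\big(\theta^dN_n^{-d/2}+\theta^{-4}N_n^{-1}\big).
\]
Hence, with constants depending only on $d$,
\begin{equation}\label{ab}
a(r)\asymp\theta,\qquad b(r)\asymp\log N_n .
\end{equation}

\begin{example}[The rate $1/\log M$ is optimal]
Fix $\kappa$, and let $\vartheta$ and $r_k$ be as in Corollary \ref{mean}. Take $N_n=N$ for all $n$, with $N$ large. By \eqref{ab}, there is a $c=c(d)>0$ such that $b(r)\ge2a(r)$ for $\theta\in[c\vartheta^{-1}\log N,c\log N]$. On this range, Corollary \ref{fixed}(a) gives $H(\kappa r,r)>N^{c'}$, where $c'=c'(d,\kappa)>0$. For every large $n$, the range contains one of the radii $r_k$.

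Given a large $M$, choose $N=M^{1/c'}$. Then $\{k:H(\kappa r_k,r_k)>M\}$ has lower density at least $c'\log\vartheta/\log M$, while $c_j=2^{-d-4}$ does not depend on $M$.
\end{example}

\begin{example}[Instability on a set of scales]
Let $N_n\to\infty$. By \eqref{ab} and continuity, for each large $n$ there is a radius $\rho_n=\theta_n\sqrt{s_ns_{n+1}}$, with $1\le\theta_n\le\log^2N_n$, at which $a(\rho_n)=b(\rho_n)$. These values tend to infinity. Let $S:=\{\rho_n:n\text{ large and even}\}$. By Corollary \ref{fixed}(b), $\EHI(r\in S)$ fails.

Now fix any $\eta>0$, and multiply $j_n$ by $1+\eta$ for every even $n$. Up to factors $1+o(1)$, $\lambda(\rho_n)$ comes from $j_n$ alone and $m_2(\rho_n)$ from $j_{n+1}$ alone. So along $S$, $a$ is multiplied by $\sqrt{1+\eta}+o(1)$, while $b$ changes by a bounded amount. For the new kernel, $b/a\to(1+\eta)^{-1/2}<1$ along $S$, and $\EHI(r\in S)$ holds.
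\end{example}

\subsection{The regularity assumption cannot be dropped}

The last example exploits bounded jumps, as does \cite[Example 5.5]{GK}.

\begin{example}
Let $\sigma=0$, $j(s):=s^{-d}\min\{1,1/s\}$, and $\tilde\jmath(s):=s^{-d}\one\{s\le e\}$. These kernels agree on $(0,1]$, and so do their tails and truncated second moments. For $j$, Example \ref{geom} gives $H(r/2,r)\asymp1$ for small $r$. We show that $H(r/2,r)\gtrsim\log(1/r)$ for $\tilde\jmath$.

Let $D:=B(0,r)$ and $x=-y=re_1/2$. Let $W$ be the ball of radius $r/8$ about $(e,0,\dots,0)$, and put $u:=\P_{\cdot}(X_{\tau_D}\in W)$. Every point of $W$ is within distance $e$ of every point of $B(x,r/4)$. So \eqref{IW} and \eqref{quoted} give $\sup_Du\lesssim|W|V(r)^2\lesssim u(x)$.

No jump leads from $\overline{B(y,r/4)}$ to $W$. So $u(y)\le\P_y(X_\tau\in D)\sup_Du$, where $\tau:=\tau_{B(y,r/4)}$. On the event $\{X_\tau\in D\}$ we have $\tau<T^{(2r)}$. Stop the martingale $|X^{(2r)}_t-y|^2-m_2(2r)t$ at $\tau\wedge T^{(2r)}$. This gives
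\[
\P_y(X_\tau\in D)\le16r^{-2}m_2(2r)\,\E_y\tau\lesssim1/\log(1/r).
\]
Hence $u(x)\gtrsim\log(1/r)\,u(y)$, as claimed.
\end{example}

\end{document}
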